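\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\law}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{A short proof of the characterization of the convergence in total variation to invariant measures of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kusuoka and Tudor characterized, by means of Malliavin derivatives, the convergence in total variation to the invariant measure of a one-dimensional diffusion. We prove their theorem by inserting two test functions into one integration by parts formula. The new step is to replace an indicator function, near the boundary, by a multiple of the absolute value of the drift. The solution of Stein's equation is then constant near the boundary and does not have to be estimated there. The argument needs weaker hypotheses than the original one, and it covers degenerate diffusion coefficients, for which the bound used in the original proof can fail. We also give a short proof of their second result, on limits of multiple integrals when the squared diffusion coefficient is quadratic.
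\end{abstract}

\noindent{\bf 2020 AMS Classification Numbers:} 60F05, 60H07, 60J60.

\section{Introduction}

By the Fourth Moment Theorem of Nualart and Peccati \cite{NuPe}, the asymptotic normality of normalized multiple integrals of fixed order is decided by their fourth moments. Nourdin and Peccati \cite{NP1} explained this through Stein's method: the distance from a centered Wiener functional $F$ to the standard normal law is controlled by the deviation of $\langle D(-L)^{-1}F,DF\rangle_H$ from $1$. The conditional expectation of this scalar product given $F$ is the Stein kernel of $F$. Its relation to normal convergence in total variation goes back to Cacoullos, Papathanasiou and Utev \cite{CPU}; see also \cite{Mi}, and \cite{PP} for other targets.

In \cite{KT12}, Kusuoka and Tudor extended the method of \cite{NP1} to the invariant measure $\mu$ of a diffusion with drift $b$ and squared diffusion coefficient $a$. They attach to a random variable $Y$ a discrepancy $\Delta(Y)$, recalled in \eqref{Delta} below. The main result of their later paper \cite[Theorem 4.2]{KT} says that, under boundary and moment conditions, the laws of $F_m$ tend to $\mu$ in total variation exactly when $\Delta(F_m)\to0$ and $\E[b(F_m)]\to0$. (Statements in \cite{KT12,KT} are quoted from the arXiv versions.)

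The proof in \cite{KT} is the only one we know in this generality. Necessity is derived there from a Stein characterization of $\mu$ and a truncation argument. Sufficiency is derived from the inequality
\begin{equation}\label{linear}
\dtv(\law(Y),\mu)\le C\big(\Delta(Y)+|\E[b(Y)]|\big),
\end{equation}
which rests on the study of Stein's equation near the boundary in \cite[Propositions 2 and 3]{KT12}. Estimates of this kind have been developed further in \cite{Do,EV,ES,RS}. However, \cite{KT12} establishes \eqref{linear} only when $\inf a>0$, which excludes the Gamma and beta laws. Under the hypotheses of \cite{KT} the inequality can be false (Example \ref{counter}).

Our purpose is to prove the theorem without any estimate of Stein's equation at the boundary. The Stein operator $Tg=\frac12ag'+bg$ sends constants to multiples of $b$. Moreover, to bound the total variation distance it suffices to bound $P(Y\in A)-\mu(A)$ from above, so we may increase the test function $1_A$. We replace it by a multiple of $|b|$ outside a large compact interval. The solution is then constant on both sides of the interval, and on the interval it is bounded by continuity alone. This choice is the new ingredient. The integration by parts formula comes from \cite{NP1,KT12}. For necessity we keep the duality argument of \cite[Theorem 4.1]{KT}; localizing it removes the need for the Stein characterization, and H\"older's inequality replaces the truncation.

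The second result of \cite{KT} is that, when $a$ is quadratic and its coefficients obey some restrictions, $\mu$ can be a limit of multiple integrals only if it is Gaussian or Gamma. We include a proof without contractions, based on the spectral method of Ledoux \cite{Le} and of Azmoodeh, Campese and Poly \cite{ACP}. See \cite{BCLT} for that method in the whole Pearson family.

The paper is arranged as follows. Section 2 collects the facts from Malliavin calculus. Section 3 contains the basic identity and our substitute for \eqref{linear}. The main theorem is proved in Section 4, and Section 5 deals with quadratic coefficients.

\section{Preliminary: Malliavin derivatives and duality}

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $H$, and assume that it generates the underlying $\sigma$-field. We write $I_n$ for the multiple integral of order $n$, $D$ for the Malliavin derivative and $\DD^{1,r}$ for the Sobolev spaces. The Ornstein--Uhlenbeck operator $L$ acts on the $n$th chaos as multiplication by $-n$. We use three standard facts from \cite[Chapter 1]{N}.

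First, if $Y\in\DD^{1,2}$ has a density and $g$ is Lipschitz, then $g(Y)\in\DD^{1,2}$ and $Dg(Y)=g'(Y)DY$. Second, for centered $G\in L^2(\Omega)$ and $Z\in\DD^{1,2}$,
\begin{equation}\label{dual}
\E[GZ]=\E\big[\langle D(-L)^{-1}G,DZ\rangle_H\big].
\end{equation}
Third, for $1<r<\infty$, the operator $D(-L)^{-1}$ is continuous from the centered elements of $L^r(\Omega)$ to $\DD^{1,r}(H)$ (Meyer's inequalities).

In \cite{KT}, formula \eqref{dual} is used without comment for $G\in L^{1+\varepsilon}(\Omega)$. The next lemma justifies this. It is not needed when the variables $b(F_m)$ are square integrable, for instance when the drift is linear.

\begin{lemma}\label{lem:dual}
Formula \eqref{dual} also holds when $G\in L^r(\Omega)$ is centered, $r>1$, $Z\in\DD^{1,2}$ is bounded, and the scalar product is integrable.
\end{lemma}

\begin{proof}
Take centered polynomial random variables $G_j\to G$ in $L^r(\Omega)$, so that $U_j:=D(-L)^{-1}G_j\to U:=D(-L)^{-1}G$ in $\DD^{1,r}(H)$. Let $\chi\in C^1(\R)$ have compact support, with $\chi(0)=1$, and put $\xi_j=\|U_j\|_H^2/n$. Applying \eqref{dual} to $G_j$ and $Z\chi(\xi_j)$ gives
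\[
\big|\E\big[\chi(\xi_j)\big(G_jZ-\langle U_j,DZ\rangle_H\big)\big]\big|
\le 2\|Z\|_\infty\,\E\big[|\xi_j\chi'(\xi_j)|\,\|DU_j\|_{H\otimes H}\big].
\]
For fixed $n$, the variables $\chi(\xi_j)$, $\chi(\xi_j)U_j$ and $\xi_j\chi'(\xi_j)$ are uniformly bounded and converge in probability. So the inequality also holds for $G$, $U$ and $\xi=\|U\|_H^2/n$. Let $n\to\infty$ and use dominated convergence.
\end{proof}

\section{Stein's identity and a localized Stein's bound}\label{sec:stein}

Let $S=(l,u)$ with $-\infty\le l<u\le\infty$. Let $\mu$ be a probability measure on $S$ with a continuous density $p>0$, and let $X\sim\mu$. The drift $b\in L^1(\mu)$ is continuous and has $\mu$-mean zero. For some $k\in S$, it is positive on $(l,k)$ and negative on $(k,u)$. Put
\begin{equation}\label{w}
w(x):=\int_l^x b\,d\mu=-\int_x^u b\,d\mu,\qquad a(x):=\frac{2w(x)}{p(x)}.
\end{equation}
Both functions are continuous and positive on $S$, and
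\begin{equation}\label{logw}
w(l+)=w(u-)=0,\qquad (\log w)'=2b/a .
\end{equation}
This includes the setting of \cite{KT}, in which $\mu$ is the invariant measure of the diffusion with generator $\frac12a\frac{d^2}{dx^2}+b\frac{d}{dx}$. We never use the diffusion itself.

Call an $S$-valued random variable $Y\in\DD^{1,2}$ \emph{admissible} if it has a density, $b(Y)\in L^r(\Omega)$ for some $r>1$, and
\[
\Gamma_Y:=\langle D(-L)^{-1}\{b(Y)-\E[b(Y)]\},DY\rangle_H
\]
is integrable. The last condition is automatic if $r\ge2$. It is implicit in \cite[Theorem 4.2]{KT}, whose statement involves the conditional expectation of $\Gamma_Y$. Define a Borel function $\rho_Y$ and the discrepancy $\Delta(Y)$ by
\begin{equation}\label{Delta}
\rho_Y(Y)=\tfrac12a(Y)+\E[\Gamma_Y\,|\,Y],\qquad \Delta(Y):=\E\big[|\rho_Y(Y)|\big].
\end{equation}

Let $\mathcal G$ be the class of Lipschitz functions on $S$ which are constant near each endpoint. Such functions are bounded. The Stein operator is
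\[
Tg:=\tfrac12ag'+bg=\frac{(wg)'}{p}\qquad\text{a.e. on }S.
\]

\begin{lemma}\label{lem:id}
If $g\in\mathcal G$ and $Y$ is admissible, then $\E[Tg(X)]=0$ and
\begin{equation}\label{id}
\E[Tg(Y)]=\E[g'(Y)\rho_Y(Y)]+\E[b(Y)]\,\E[g(Y)].
\end{equation}
\end{lemma}

\begin{proof}
All terms are integrable because $g$, $g'$ and $ag'$ are bounded. We have $\E[Tg(X)]=\int_S(wg)'\,dx=0$, since $wg$ vanishes at both endpoints. By \eqref{dual} with $G=b(Y)-\E[b(Y)]$ and $Z=g(Y)$,
\[
\E[b(Y)g(Y)]=\E[g'(Y)\Gamma_Y]+\E[b(Y)]\,\E[g(Y)].
\]
Add $\frac12\E[a(Y)g'(Y)]$ to both sides and condition on $Y$.
\end{proof}

We need only one condition at the boundary.

\begin{ass}\label{ass}
At each finite endpoint $e$ of $S$, $\liminf_{x\to e}|b(x)|>0$.
\end{ass}

\begin{remark}\label{weaker}
This follows from Assumption 3.4 of \cite{KT}. That assumption requires, at each finite endpoint $e$, that $b$ be Lipschitz near $e$ and that $\liminf_{x\to e}a(x)/|x-e|>0$. In particular $b$ has a limit at $e$. If the limit were $0$, then $b/a$ would be bounded near $e$, and so would $\log w$, contrary to \eqref{logw}. The rest of that assumption (monotonicity of $b$ near the endpoints, and $\liminf a>0$ at infinite endpoints) will not be used.
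\end{remark}

\begin{theorem}\label{upper}
Under Assumption \ref{ass}, for each $\eta\in(0,\frac12]$ there is a constant $C_\eta$ such that every admissible $Y$ satisfies
\[
\dtv(\law(Y),\mu)\le\eta\big(2+\E[|Y|]\big)+C_\eta\big(\Delta(Y)+|\E[b(Y)]|\big).
\]
\end{theorem}

\begin{proof}
Take a compact interval $K\subset S$ with $k$ in its interior. By continuity and Assumption \ref{ass}, $|b|$ is bounded away from zero on the set $\{x\in S\setminus K:|x|\le1/\eta\}$. Hence there is $N>0$ with
\begin{equation}\label{N}
1\le N|b(x)|+\eta|x|,\qquad x\in S\setminus K.
\end{equation}
Keeping $N$ fixed, enlarge $K$ until $\int_{S\setminus K}(1+N|b|)\,d\mu\le\eta$. Then \eqref{N} still holds, and $\mu(K)\ge\frac12$.

For a Borel set $A\subset S$, define
\[
f:=\begin{cases}1_A-c&\text{on }K,\\ N|b|&\text{on }S\setminus K,\end{cases}
\qquad
c:=\frac{\mu(A\cap K)+N\int_{S\setminus K}|b|\,d\mu}{\mu(K)},
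\]
so that $\int_Sf\,d\mu=0$. The choice of $K$ gives $(c-\mu(A))\mu(K)\le\eta$. Thus $0\le c\le\mu(A)+2\eta\le2$, and by \eqref{N}
\begin{equation}\label{major}
1_A(x)\le c+f(x)+\eta|x|,\qquad x\in S.
\end{equation}
The equation $Tg=f$ is solved by the locally absolutely continuous function
\[
g(x):=\frac1{w(x)}\int_l^xf\,d\mu=-\frac1{w(x)}\int_x^uf\,d\mu .
\]
By \eqref{w}, $g=N$ to the left of $K$ and $g=-N$ to the right of $K$. Since $|f|\le2$ on $K$, we have $\int_S|f|\,d\mu\le3$. Hence, a.e.\ on $K$,
\[
|g|\le\frac3w,\qquad |g'|=\frac{2|f-bg|}{a}\le\frac{4+6|b|/w}{a}.
\]
These bounds are continuous on the compact set $K$ and do not depend on $A$. So $g\in\mathcal G$, and $\|g\|_\infty$ and $\|g'\|_\infty$ are at most a constant $C_\eta$ independent of $A$. Now \eqref{major} and \eqref{id} give
\begin{align*}
P(Y\in A)-\mu(A)&\le2\eta+\eta\E[|Y|]+\E[Tg(Y)]\\
&\le\eta\big(2+\E[|Y|]\big)+C_\eta\big(\Delta(Y)+|\E[b(Y)]|\big).
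\end{align*}
The supremum of the left-hand side over $A$ is $\dtv(\law(Y),\mu)$.
\end{proof}

\section{Necessary and sufficient conditions for the convergence in total variation}

A second choice of $g$ in \eqref{id} gives an estimate in the opposite direction. As in \cite{KT}, put $\phi(x):=\frac12a(x)+(|k|+|x|)|b(x)|$.

\begin{lemma}\label{lower}
If $Y$ is admissible with density $q$, then
\begin{align*}
|\E[b(Y)]|&\le\int_S|b|\,|q-p|\,dx,\\
\Delta(Y)&\le\int_S\phi\,|q-p|\,dx+|\E[b(Y)]|\,\E[|Y-k|].
\end{align*}
\end{lemma}

\begin{proof}
The first bound holds because $\int_Sbp\,dx=0$. For a compact interval $K\subset S$, let $g(x)=\int_k^x1_K\sgn(\rho_Y)\,dy$. Then $g\in\mathcal G$, $|g(x)|\le|x-k|$ and $|Tg|\le\phi$. By Lemma \ref{lem:id},
\[
\E\big[|\rho_Y(Y)|1_K(Y)\big]=\int_S(Tg)(q-p)\,dx-\E[b(Y)]\,\E[g(Y)].
\]
Insert the bounds on $g$ and $Tg$, and let $K$ increase to $S$.
\end{proof}

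We can now prove the main theorem. By Remark \ref{weaker}, it contains \cite[Theorem 4.2]{KT}.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let $(F_m)_{m\ge1}$ be admissible random variables. Suppose that, for some $\varepsilon>0$,
\begin{gather*}
\E\big[|b(X)|^{1+\varepsilon}+\phi(X)^{1+\varepsilon}\big]<\infty,\\
\sup_m\E\big[|F_m|+|b(F_m)|^{1+\varepsilon}+\phi(F_m)^{1+\varepsilon}\big]<\infty .
\end{gather*}
Then each of the conditions below implies the other.
\begin{enumerate}
\item $\dtv(\law(F_m),\mu)\to0$.
\item $\E[b(F_m)]\to0$ and
\[
\E\Big[\Big|\tfrac12a(F_m)+\E\big[\langle D(-L)^{-1}\{b(F_m)-\E[b(F_m)]\},DF_m\rangle_H\,\big|\,F_m\big]\Big|\Big]\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The quantity displayed in (ii) is $\Delta(F_m)$. If (ii) holds, apply Theorem \ref{upper} to $F_m$, let $m\to\infty$ and then let $\eta\to0$. This gives (i).

Suppose that (i) holds, and let $q_m$ be the density of $F_m$. For $\psi=|b|$ and for $\psi=\phi$, H\"older's inequality gives
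\[
\int_S\psi\,|q_m-p|\,dx\le
\E\big[\psi(F_m)^{1+\varepsilon}+\psi(X)^{1+\varepsilon}\big]^{\frac1{1+\varepsilon}}
\big(2\dtv(\law(F_m),\mu)\big)^{\frac\varepsilon{1+\varepsilon}}\to0 .
\]
Hence (ii) follows from Lemma \ref{lower}.
\end{proof}

For a linear drift, Assumption \ref{ass} and the integrability of $\Gamma_{F_m}$ are automatic. We thus obtain \cite[Corollary 4.4]{KT} with no boundary condition.

\begin{corollary}
Let $\E[X]=0$ and $b(x)=-x$. Let $F_m\in\DD^{1,2}$ be $S$-valued random variables with densities. Suppose that, for some $\varepsilon>0$, the expectations $\E[a(Y)^{1+\varepsilon}+|Y|^{2+\varepsilon}]$ are bounded over $Y\in\{X,F_1,F_2,\dots\}$. Then $\dtv(\law(F_m),\mu)\to0$ if and only if $\E[F_m]\to0$ and $\Delta(F_m)\to0$.
\end{corollary}

\begin{proof}
Here $\phi(x)=\frac12a(x)+x^2$. Apply Theorem \ref{main} with $\varepsilon/2$.
\end{proof}

The next example shows that Theorem \ref{upper} cannot be improved to the linear bound \eqref{linear} stated in \cite[Theorem 3.5(ii)]{KT}.

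\begin{example}\label{counter}
Let $\mu$ be uniform on $(0,1)$ and $b(x)=\max\{-1,\min\{1,2-4x\}\}$. On $(0,\frac14)$ we have $b=1$ and $a(x)=2x$. On $(\frac34,1)$ we have $b=-1$ and $a(x)=2(1-x)$. So Assumption 3.4 of \cite{KT} holds. For $0<t<\frac18$, consider the density
\[
q=1+\tfrac12\big(1_{(0,t)}-1_{(t,2t)}\big).
\]
Since $q\ge\frac12$, the quantile transform produces a Lipschitz function $Y$ of a standard Gaussian $W(h)$ with density $q$. This $Y$ is admissible, $\E[b(Y)]=0$ and $\dtv(\law(Y),\mu)=t/2$. For $g\in\mathcal G$, Lemma \ref{lem:id} gives
\[
\E[g'(Y)\rho_Y(Y)]=\int_0^{2t}(xg)'(q-1)\,dx=t\big(g(t)-g(2t)\big)\le t^2\|g'\|_\infty .
\]
Choosing $g$ as in Lemma \ref{lower}, we get $\Delta(Y)\le t^2$. Thus \eqref{linear} fails as $t\to0$.
\end{example}

\section{The case of a quadratic squared diffusion coefficient}

This section is independent of Theorem \ref{main}. In the setting of Section \ref{sec:stein}, let $\E[X]=0$, $b(x)=-x$ and
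\[
a(x)=\alpha x^2+\beta x+\gamma,\qquad x\in S.
\]
We begin with the moment inequality that underlies the Gamma limit theorem of \cite{NP2}. The proof follows the method of \cite{ACP}.

\begin{lemma}\label{moments}
If $F=I_n(f)\neq0$ with $n\ge1$, and $M_j=\E[F^j]$, then
\[
\tfrac23M_4-M_3^2/M_2-2M_2^2\ge0 .
\]
\end{lemma}

\begin{proof}
Let $c=M_3/M_2$ and $Q=F^2-cF-M_2$. The chaos expansion of $Q$ stops at order $2n$, so $\E[\|DQ\|_H^2]\le2n\E[Q^2]=2n(M_4-cM_3-M_2^2)$. On the other hand, \eqref{dual} gives
\[
\E[\|DQ\|_H^2]=\E\big[(2F-c)^2\|DF\|_H^2\big]=\tfrac n6\E\big[F(2F-c)^3\big]=n\big(\tfrac43M_4-cM_3\big).
\]
Comparing the two expressions proves the claim.
\end{proof}

\begin{theorem}\label{pearson}
Let $F_m=I_n(f_m)$, with $n\ge1$ fixed.
\begin{enumerate}
\item If $\E[X^4]<\infty$ and $\E[F_m^j]\to\E[X^j]$ for $j=2,3,4$, then $0\le\alpha<\frac23$.
\item If $X$ has moments of all orders, then $\alpha\le0$.
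\item If $\alpha=0$, then $\mu=N(0,\gamma/2)$ when $\beta=0$. When $\beta\ne0$, the variable $\sgn(\beta)X$ has the centered Gamma law with shape $2\gamma/\beta^2$ and rate $2/|\beta|$.
\end{enumerate}
In particular, if $F_m\to X$ in distribution, then $X$ is Gaussian or, up to sign, centered Gamma.
\end{theorem}

\begin{proof}
(i) Write $M_j=\E[X^j]$ and $c=M_3/M_2$. By \eqref{w} and Fubini's theorem on each side of $0$, we have $M_{j+1}=j\int_Sx^{j-1}w\,dx=\frac j2\E[a(X)X^{j-1}]$ for $j=1,2,3$. That is,
\[
\gamma=(2-\alpha)M_2,\qquad\beta=(1-\alpha)c,\qquad\tfrac23M_4=\alpha M_4+\beta M_3+\gamma M_2 .
\]
Let $V=\E[(X^2-cX-M_2)^2]=M_4-cM_3-M_2^2$, which is positive because $X$ has a density. Eliminating $\beta$ and $\gamma$, we find
\[
\alpha V=\tfrac23M_4-cM_3-2M_2^2=\tfrac23V-\tfrac13c^2M_2-\tfrac43M_2^2 .
\]
The middle expression is nonnegative, by passing to the limit in Lemma \ref{moments}. The last one is less than $\frac23V$.

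(ii) By \eqref{logw}, $(\log w)'=-2x/a$ is unbounded near any finite endpoint of $S$, so the polynomial $a$ vanishes there. Suppose $\alpha>0$. Then $a$ cannot be positive between two zeros, so $S$ has an infinite endpoint. Near it, $|(\log w)'|\le C/|x|$, whence $p=2w/a\ge C'|x|^{-C-2}$ with $C'>0$. So some moment of $X$ is infinite.

(iii) Finite endpoints are zeros of $a$, so $S=\{x:\beta x+\gamma>0\}$. Integrating \eqref{logw}, we see that $p=2w/a$ is proportional to $e^{-x^2/\gamma}$ if $\beta=0$, and to $(\beta x+\gamma)^{2\gamma/\beta^2-1}e^{-2x/\beta}$ otherwise.

Finally, let $F_m\to X$ in distribution. The $L^r$ norms, $1<r<\infty$, are equivalent on the $n$th chaos \cite[Section 1.4]{N}. So the Paley--Zygmund inequality gives $\inf_mP(F_m^2\ge\frac12\E[F_m^2])>0$. By tightness, $(F_m)$ is therefore bounded in $L^2$, and hence in every $L^r$. Thus all moments of $X$ are finite and are the limits of those of $F_m$. Parts (i) and (ii) give $\alpha=0$.
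\end{proof}

\begin{remark}
Parts (i) and (iii) give \cite[Theorem 6.11]{KT}, where $\alpha\notin(0,\frac23]$ is assumed. Adding part (ii) gives \cite[Theorem 6.7]{KT}, the case $\beta=0$, for $X$ with moments of all orders. That condition is not listed in the statement there, but it is used in the proof.
\end{remark}

\end{document}
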